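\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,total={16.5cm,24cm}]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pa}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short proof of global well-posedness for the two-dimensional
Navier--Stokes equations with transported viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Liao and Zimmermann: the planar incompressible Navier--Stokes equations with a transported viscosity $\mu$ are globally well-posed under a scaling-invariant smallness condition, even when $\mu$ has large jumps. The hypotheses and conclusions are unchanged.

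The proof rests on a vector field $\psi$ conjugate to the velocity $u$, defined by $\pb\psi=\mu\,\pb u$. Differentiating this relation along the flow gives the energy estimates. Differentiating it along the interfaces gives the Lipschitz estimate. The only result on singular integrals that is needed is the $L^q$-boundedness of the Beurling transform.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem for a planar incompressible fluid of constant density whose viscosity is carried by the flow:
\begin{equation}\label{NS}
\begin{cases}
\pa_t\mu+u\cdot\nabla\mu=0,\qquad (t,x)\in(0,\infty)\times\R^2,\\
\pa_tu+u\cdot\nabla u-\dv(\mu Su)+\nabla\pi=0,\\
\dv u=0.
\end{cases}
\end{equation}
Here $u$ is the velocity, $\pi$ is the pressure, and $Su=\nabla u+(\nabla u)^T$. The viscosity $\mu$ takes values in a fixed interval $[\mu_*,\mu^*]\subset(0,\infty)$. It may be discontinuous, and the ratio $\mu^*/\mu_*$ is arbitrary.

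Liao and Zimmermann \cite{LZ} established global well-posedness for \eqref{NS} when $\mu$ is initially regular along one nondegenerate vector field and the data obey a scaling-invariant smallness condition; see also the thesis \cite{Z}. Our purpose is to prove their theorem by simpler means.

\subsection{The viscous stress tensor}

Most earlier work concerns the system with variable density, for which Lions \cite{Lions} constructed global weak solutions. Further regularity has mainly been studied in three settings.

\medskip\noindent\textbf{Regular viscosity.}
If $\nabla\mu\in L^q$ with $q>2$, the part of $\dv(\mu Su)$ containing $\nabla\mu$ is of lower order. Huang and Wang \cite{HW} obtained global strong solutions in bounded domains when this norm is initially small.

\medskip\noindent\textbf{Small contrast.}
If $\mu$ is uniformly close to a constant, one can perturb the usual Stokes operator \cite{Des,AZ,PW}. In this regime Paicu and Zhang \cite{PZ} and Gancedo and Garc\'ia-Ju\'arez \cite{GG} propagated the regularity of interfaces. The approach of \cite{PZ} uses tangential vector fields, as Chemin \cite{Chemin} did for vortex patches.

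\medskip\noindent\textbf{Two phases.}
If $\mu$ is constant on each side of a regular interface, \eqref{NS} becomes a free boundary problem; see for instance \cite{Den}.

\medskip
The theorem of \cite{LZ} needs none of these three assumptions. Its starting point, which comes from He and Liao \cite{HL}, is the Helmholtz decomposition $\dv(\mu Su)=\nabla^\perp a+\nabla b$, where $\nabla^\perp=(-\pa_2,\pa_1)$. We shall regard $a$ and $b$ as the curl and the divergence of a single vector field.

\subsubsection{A vector field conjugate to the velocity}

Identify a vector $v=(v_1,v_2)$ with $v_1+iv_2$, so that $v^\perp=iv$. Put $\pa=\frac12(\pa_1-i\pa_2)$ and $\pb=\frac12(\pa_1+i\pa_2)$. Then
\begin{equation}\label{wirt}
2\pa f=\dv f+i\curl f,\qquad \Delta=4\pa\pb,\qquad
\pa_v:=v\cdot\nabla=v\pa+\bar v\pb .
\end{equation}
For divergence-free $u$, set $\omega=\curl u$ and $s=2\pb u=(Su)_{11}+i(Su)_{12}$. Since $Su$ is symmetric and trace-free,
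\begin{equation}\label{strain}
2\pa u=i\omega,\qquad (Su)v=s\bar v,\qquad \dv(\mu Su)=2\pa(\mu s).
\end{equation}
The Beurling transform $B$ is the Fourier multiplier with symbol $\bar\xi/\xi$. It is unitary on $L^2$. For $1<q<\infty$, both $B$ and $B^{-1}$ are bounded on $L^q$, and
\begin{equation}\label{beur}
\pa f=B\pb f\qquad\text{whenever }\nabla f\in L^q;
\end{equation}
see \cite[Chapter 4]{AIM}. On real-valued functions define
\[
R_\mu f=\re\bigl(B(\mu B^{-1}f)\bigr).
\]
Since $\int gR_\mu f=\re\int\mu\,B^{-1}f\,\overline{B^{-1}g}$, this operator is symmetric on $L^2$ and satisfies $\mu_*\le R_\mu\le\mu^*$.

\begin{lemma}[The conjugate field]\label{lem:psi}
Let $\mu_*\le\mu\le\mu^*$, $\dv u=0$ and $\nabla u\in L^2$. There is a vector field $\psi$ with $\nabla\psi\in L^2$, unique up to a constant, such that
\begin{equation}\label{conj}
\pb\psi=\mu\,\pb u .
\end{equation}
The functions $a=\curl\psi$ and $b=\dv\psi$ satisfy
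\begin{equation}\label{ab}
b+ia=B(\mu s),\qquad a=R_\mu\omega,\qquad \dv(\mu Su)=\nabla^\perp a+\nabla b .
\end{equation}
\end{lemma}

\begin{proof}
For $f=\mu\pb u$ we have $\pa f=\pb Bf$. By the Poincar\'e lemma, $(f,Bf)=(\pb\psi,\pa\psi)$ for some $\psi$, and \eqref{beur} gives uniqueness. Thus $b+ia=2\pa\psi=B(\mu s)$. By \eqref{strain} and \eqref{beur}, $s=iB^{-1}\omega$, whence $a=R_\mu\omega$. Finally $2\pa(\mu s)=2\pb(b+ia)=\nabla b+\nabla^\perp a$.
\end{proof}

The Helmholtz decomposition is unique, so $a$, $b$ and $R_\mu$ are the objects that bear these names in \cite{LZ}. Their expression through $B$ is noted in a remark there.

\subsubsection{The $L^{2+\epsilon}$-estimate and the tangential vector field}

\begin{lemma}[$L^{2+\epsilon}$-estimate]\label{lem:Lp}
There is $\epsilon_0=\epsilon_0(\mu_*,\mu^*)>0$ with the following property. For $0<\epsilon\le\epsilon_0$ and all measurable $\mu$ with values in $[\mu_*,\mu^*]$, the operator $R_\mu$ is invertible on $L^{2+\epsilon}$, and
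\begin{equation}\label{Lp}
\|f\|_{L^{2+\epsilon}}\le C(\mu_*,\mu^*)\|R_\mu f\|_{L^{2+\epsilon}} .
\end{equation}
\end{lemma}

The proof is a Neumann series; see Appendix~\ref{app:Lp}. From now on fix \emph{any} $\epsilon=\epsilon(\mu_*,\mu^*)>0$ for which \eqref{Lp} holds. This covers every exponent used in \cite{LZ}. Set
\[
p=2+\epsilon,\qquad \theta=\frac{\epsilon}{2+\epsilon}=1-\frac2p\in(0,1).
\]

Write $D_t=\pa_t+u\cdot\nabla$. The directions in which $\mu$ is regular are recorded by a vector field $\tau$ solving
\begin{equation}\label{tau}
D_t\tau=\pa_\tau u .
\end{equation}
We put $e=\tau/|\tau|$ and $n=e^\perp$. (The field $e$ is called $\bar\tau$ in \cite{LZ}; here a bar always means complex conjugation.) For bounded $\mu$, the derivative $\pa_\tau\mu$ is the distribution $\dv(\mu\tau)-\mu\dv\tau$. If $|\tau|^{\pm1}\in L^\infty$ and $\nabla\tau,\pa_\tau\mu\in L^p$, then $\nabla e$ and $\pa_e\mu=|\tau|^{-1}\pa_\tau\mu$ also lie in $L^p$.

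\subsection{Main result}

We abbreviate $\|\cdot\|_q=\|\cdot\|_{L^q(\R^2)}$ and $L^rY=L^r((0,\infty);Y)$. The data are measured by
\begin{equation}\label{sigma}
\begin{gathered}
\sigma_{-1}=\|u_0\|_{\dot H^{-1}}+\|\mu_0-1\|_2\|u_0\|_2,\qquad
\sigma_0=\|u_0\|_2,\\
\sigma_1=\|\nabla u_0\|_2+\|(\nabla e_0,\pa_{e_0}\mu_0)\|_p^{1/\theta}.
\end{gathered}
\end{equation}

\begin{theorem}[Liao--Zimmermann \cite{LZ}]\label{thm}
There is $c_0=c_0(\mu_*,\mu^*)>0$ for which the following holds. Suppose that
\begin{gather*}
\mu_*\le\mu_0\le\mu^*,\qquad \mu_0-1\in L^2,\qquad
u_0\in H^1\cap\dot H^{-1},\qquad \dv u_0=0,\\
|\tau_0|^{\pm1}\in L^\infty,\qquad \nabla\tau_0,\ \pa_{\tau_0}\mu_0\in L^p,
\end{gather*}
and that
\begin{equation}\label{small}
\sigma_0^{\epsilon/2}\,\sigma_{-1}\,\sigma_1\le c_0 .
\end{equation}
Then \eqref{NS}, \eqref{tau} has exactly one global solution $(\mu,u,\nabla\pi,\tau)$ with these data in the class
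\begin{equation}\label{class}
\begin{aligned}
&\mu_*\le\mu\le\mu^*,\qquad \mu-1\in C_b([0,\infty);L^q)\quad(2\le q<\infty),\\
&u\in C_b([0,\infty);H^1),\qquad \nabla u\in L^2L^2\cap L^1L^\infty,\qquad
\nabla(\pi-b)\in L^2L^2,\\
&|\tau|^{\pm1}\in L^\infty L^\infty,\qquad \nabla\tau,\ \pa_\tau\mu\in L^\infty L^p .
\end{aligned}
\end{equation}
With $\alpha=e\cdot(\mu Su\,n)$ and $\mathsf T=\mu Su-\pi\Id$, this solution also satisfies
\begin{gather}
a\in C_b([0,\infty);L^2)\cap L^2\dot H^1,\qquad
t^{1/2}\nabla a\in L^\infty L^2\cap L^2\dot H^1,\label{reg1}\\
a,\ \alpha,\ \pa_\tau u\in L^1W^{1,p},\label{reg2}\\
D_tu=\dv\mathsf T\in L^2L^2,\qquad t^{1/2}D_tu\in L^2\dot H^1.\label{reg3}
\end{gather}
\end{theorem}

\begin{remark}
(i) No result of \cite{LZ} is used below. The applications given there to the Boussinesq and variable-density systems are not discussed here.

(ii) The difference of two momentum equations contains the term $\dv((\mu_1-\mu_2)Su_1)$. The uniqueness argument in the September 2024 text of \cite{LZ}, to which all our comparisons refer, does not estimate this term. We remove it by a change of variables.
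\end{remark}

\subsection{Ideas of the proof}

We retain from \cite{LZ} the unknown $a$, the use of time weights, and the division into three steps. Estimates of this kind go back to Hoff \cite{Hoff95} and Desjardins \cite{Des}. What changes is the way the steps are proved.

\medskip\noindent\textbf{Step I. Energy estimates.}
Applying $D_t$ to \eqref{conj} shows that $D_ta=R_\mu D_t\omega$ up to a harmless error. Only the product rule is involved, so Calder\'on's commutator theorem is not needed. Decay comes from one $\dot H^{-1}$ energy inequality instead of Fourier splitting; compare the use of negative norms in \cite{GW}. It has the exact rate $t^{-1/2}$, which keeps all the estimates consistent with scaling.

\medskip\noindent\textbf{Step II. The Lipschitz estimate at a fixed time.}
The same computation with $\pa_e$ in place of $D_t$ bounds $\pa_eu$ and $\pa_e\psi$ in $W^{1,p}$. These two fields and $a$ determine $\nabla u$ pointwise, by the identity \eqref{point} below. This replaces the paraproduct estimates of \cite{LZ} and their decomposition of a fourth-order operator in the frame $(e,n)$.

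Two classical ideas lie behind this step. One is the use of conjugate functions for planar elliptic equations \cite{AIM}, of which the Airy stress function is a relative. The other comes from laminates: tangential derivatives and the traction are regular, and together they determine the gradient \cite{CKV,CDX}. Indeed, $(\mu Su-b\Id)n=-2(\pa_e\psi)^\perp-ae$.

\medskip\noindent\textbf{Step III. Integration in time.}
We choose the unit of length so that $\sigma_1$ is of order one. Then $\|a\|_{L^1W^{1,p}}$ is bounded by a multiple of $(\sigma_0^{\epsilon/2}\sigma_{-1})^{1-\theta}+\sigma_0^{1-\theta}$, which is small by \eqref{small}.

\medskip
For uniqueness we compare two solutions at corresponding particles, following Hoff \cite{Hoff06}; see \cite{DM,GG} for Lagrangian arguments in the incompressible case. The resulting difference is not divergence-free. Testing with its Leray projection avoids having to estimate the time derivative of a divergence corrector.

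\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:proofs} contains the three steps and the proof of Theorem~\ref{thm}. The appendices prove Lemma~\ref{lem:Lp} and local existence for smooth data.

\medskip\noindent\textbf{Notation.}
Constants $C$, and those implicit in $\lesssim$ and $\sim$, depend only on $\mu_*,\mu^*$ unless stated otherwise. We write $(\nabla f)_{jk}=\pa_kf_j$, and $\PP$ is the Leray projector. Compositions and inverses of maps are taken in the space variable. Finally,
\[
L(t)=\|\nabla u(t)\|_\infty,\qquad
K(t)=\|(\nabla e,\pa_e\mu)(t)\|_p,\qquad
m(t)=\|a(t)\|_{W^{1,p}} .
\]

\section{Proofs}\label{sec:proofs}

We use the planar Gagliardo--Nirenberg inequalities
\begin{equation}\label{GN}
\begin{aligned}
\|f\|_p&\lesssim\|f\|_2^{1-\theta}\|\nabla f\|_2^{\theta},&\qquad
\|f\|_\infty&\lesssim\|f\|_p^{\theta}\|\nabla f\|_p^{1-\theta},\\
\|f\|_4^2&\lesssim\|f\|_2\|\nabla f\|_2,&
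\|f\|_\infty^2&\lesssim\|f\|_2\|\nabla f\|_\infty .
\end{aligned}
\end{equation}
We also use the method of characteristics in the following standard form. Let $v\in L^1(0,T;W^{1,\infty})$ be divergence-free. Its flow $X$ preserves measure, and $X^{\pm1}$ are Lipschitz with constant $\exp\int_0^T\|\nabla v\|_\infty$. If $f\in L^\infty(0,T;L^q)$ and $g\in L^1(0,T;L^q)$, then in the sense of distributions
\begin{equation}\label{char}
\pa_tf+\dv(fv)=g\quad\Longleftrightarrow\quad\pa_t(f\circ X)=g\circ X .
\end{equation}
In that case $f\in C([0,T];L^q)$, provided $q<\infty$.

A solution of \eqref{NS} on $[0,T^*)$ is called \emph{smooth} if $\mu_*\le\mu\le\mu^*$ and $(\mu-1,u)\in C^1([0,T^*);H^k)$ for all $k$. Then $\nabla\psi$ has the same regularity, and we normalize $\psi(t,0)=0$. The following lemma is proved in Appendix~\ref{app:local}.

\begin{lemma}[Smooth solutions]\label{lem:local}
Let $\mu_*\le\mu_0\le\mu^*$, $\dv u_0=0$, and $(\mu_0-1,u_0)\in H^k$ for all $k$. There is a smooth solution on an interval $[0,T^*)$ such that $T^*=\infty$ or $\int_0^{T^*}L^2\,dt=\infty$.
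\end{lemma}

Until Subsection~\ref{sec:thm}, $(\mu,u)$ is a smooth solution with $u_0\in\dot H^{-1}$, and $\tau_0$ is as in Theorem~\ref{thm}. The solution of \eqref{tau} is given by $\tau\circ X=(\nabla X)\tau_0$, where $X$ is the flow of $u$. Hence $\||\tau|^{\pm1}\|_\infty$, $\|\nabla\tau\|_p$ and $K$ are locally bounded in time.

The next lemma is the common source of Steps I and II.

\begin{lemma}[Differentiating the conjugate relation]\label{lem:comm}
Let $(Z,v,q)$ be either $(D_t,u,2)$ or $(\pa_e,e,p)$, and put
\[
G=\bigl\|(|\nabla v|+|Z\mu|)(|\nabla u|+|\nabla\psi|)\bigr\|_q .
\]
Then
\[
\|Za-R_\mu Z\omega\|_q\lesssim G,\qquad
\|\nabla Zu\|_q+\|\nabla Z\psi\|_q\lesssim\|Z\omega\|_q+G .
\]
\end{lemma}

\begin{proof}
Write $f\equiv g$ if $\|f-g\|_q\lesssim G$. The product rule gives $\pa_jZf=Z\pa_jf+\pa_jv\cdot\nabla f$. Applying $Z$ to $2\pa u=i\omega$, to \eqref{conj}, and to $2\pa\psi=b+ia$, we obtain
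\[
2\pa Zu\equiv iZ\omega,\qquad
\pb Z\psi\equiv\mu\,\pb Zu,\qquad
2\pa Z\psi\equiv Zb+iZa .
\]
Since $\nabla Zu,\nabla Z\psi\in L^q$, we can use \eqref{beur} to get, in turn,
\[
2\pb Zu\equiv iB^{-1}Z\omega,\qquad
2\pb Z\psi\equiv i\mu B^{-1}Z\omega,\qquad
Zb+iZa\equiv iB(\mu B^{-1}Z\omega).
\]
The imaginary part of the last relation is the first claim. The other two relations and \eqref{beur} give the second.
\end{proof}

\subsection{Step I. Energy estimates with time weights}

Define
\[
E_{-1}=\|u\|_{\dot H^{-1}}^2,\quad E_0=\|u\|_2^2,\quad
E_1=\int\mu|s|^2,\quad E_2=\|\nabla a\|_2^2,\quad E_3=\|\Delta a\|_2^2 .
\]
Then $E_1=\frac12\int\mu|Su|^2=\int a\omega$, and $E_1\sim\|\nabla u\|_2^2\sim\|\nabla\psi\|_2^2\sim\|a\|_2^2$.

\begin{proposition}[Estimates for $u$]\label{prop:u}
If $\sigma_0\le1$, then for $T<T^*$,
\[
E_0(T)+2\int_0^TE_1\,dt=\sigma_0^2,\qquad
TE_0(T)+\int_0^TtE_1\,dt\lesssim\sigma_{-1}^2 .
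\]
\end{proposition}

\begin{proof}
Testing the momentum equation with $u$ gives $E_0'+2E_1=0$, which is the first claim. For the second, write
\[
\pa_tu-\Delta u=\PP\dv\bigl((\mu-1)Su-u\otimes u\bigr).
\]
This shows that $u\in C^1([0,T^*);\dot H^{-1})$. The field $\zeta=\nabla(-\Delta)^{-1}u$ satisfies $\|\zeta\|_2^2=E_{-1}$ and $\|\nabla\zeta\|_2^2=E_0$. Put $r=\|\mu_0-1\|_2^2$. The flow conserves this norm, so $\|\mu-1\|_4\lesssim r^{1/4}$. Taking the $\dot H^{-1}$ product with $u$ and using \eqref{GN} and Young's inequality, we find
\begin{align*}
\tfrac12E_{-1}'+E_0
&\le\|\mu-1\|_4\|Su\|_2\|\zeta\|_4+\|u\|_4^2\|\zeta\|_2\\
&\le C\bigl[(r+t)E_1\bigr]^{1/2}E_0^{1/4}
\Bigl[\frac{rE_{-1}}{(r+t)^2}\Bigr]^{1/4}+C(E_0E_1E_{-1})^{1/2}\\
&\le\tfrac12(r+t)E_1+\tfrac14E_0+C\Bigl(E_1+\frac r{(r+t)^2}\Bigr)E_{-1}.
\end{align*}
Double this inequality and add the identity $((r+t)E_0)'+2(r+t)E_1=E_0$. The result is
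\[
\bigl(E_{-1}+(r+t)E_0\bigr)'+(r+t)E_1\le C\Bigl(E_1+\frac r{(r+t)^2}\Bigr)E_{-1}.
\]
The bracket on the right has time integral at most $\frac12\sigma_0^2+1$, and $E_{-1}(0)+rE_0(0)\le\sigma_{-1}^2$. Gronwall's lemma finishes the proof.
\end{proof}

\begin{proposition}[Estimates for $a$]\label{prop:a}
Suppose $\sigma_0\le1$ and $\int_0^T(L+tL^2)\,dt\le A$. Then for $k=0,1,2$,
\[
\sup_{[0,T]}t^k(E_1+tE_2)+\int_0^Tt^k(E_2+tE_3)\,dt\le Ce^{CA}\sigma_{1-k}^2 .
\]
\end{proposition}

\begin{proof}
Take the curl of the momentum equation and use \eqref{ab}. Then apply Lemma~\ref{lem:comm} with $Z=D_t$, recalling that $D_t\mu=0$. We get
\[
D_t\omega=\Delta a,\qquad D_ta=R_\mu\Delta a+\varrho,\qquad
\|\varrho\|_2\lesssim LE_1^{1/2}.
\]
Since $R_\mu$ is symmetric,
\begin{equation}\label{E1}
E_1'=\int(\omega D_ta+aD_t\omega)=2\int a\Delta a+\int\varrho\,\omega\le-2E_2+CLE_1 .
\end{equation}
Since $|D_t\nabla a-\nabla D_ta|\le L|\nabla a|$ and $R_\mu\ge\mu_*$,
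\[
E_2'\le-2\int\Delta a\,(R_\mu\Delta a+\varrho)+2LE_2\le-\mu_*E_3+CL^2E_1+2LE_2 .
\]
Therefore $H=2E_1+tE_2$ satisfies
\[
(t^kH)'+t^k\bigl((3-k)E_2+\mu_*tE_3\bigr)\le C(L+tL^2)\,t^kH+2kt^{k-1}E_1 .
\]
Apply Gronwall's lemma. For $k=0$ the last term is absent and $H(0)\lesssim\sigma_1^2$. For $k=1,2$ the initial value vanishes, and Proposition~\ref{prop:u} bounds the integral of the last term by $C\sigma_{1-k}^2$.
\end{proof}

\subsection{Step II. The Lipschitz estimate at a fixed time}

\begin{proposition}\label{prop:lip}
At every time at which $K\le2$,
\[
\|(\nabla u,\nabla\psi)\|_\infty+\|(\pa_eu,\pa_e\psi,\alpha)\|_{W^{1,p}}
\lesssim\|a\|_{W^{1,p}} .
\]
\end{proposition}

\begin{proof}
Let $U=\pa_eu$, $\Psi=\pa_e\psi$ and $M=\|(\nabla u,\nabla\psi)\|_\infty<\infty$. By \eqref{beur}, \eqref{conj} and \eqref{Lp},
\begin{equation}\label{U0}
\|(U,\Psi)\|_p\lesssim\|\omega\|_p\lesssim\|a\|_p .
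\end{equation}
In Lemma~\ref{lem:comm} with $Z=\pa_e$ we have $G\lesssim M$. That lemma and \eqref{Lp} give
\begin{equation}\label{U1}
\|\nabla(U,\Psi)\|_p\lesssim\|R_\mu\pa_e\omega\|_p+M\lesssim\|\nabla a\|_p+M .
\end{equation}
Next, the formula $\pa_e=e\pa+\bar e\pb$ yields
\[
2\bar eU=i\omega+\bar e^2s,\qquad 2\bar e\Psi=b+ia+\mu\bar e^2s .
\]
Take the real part of the first equation and the imaginary part of the second:
\begin{equation}\label{point}
\bar e^2s=2\,e\cdot U+\frac i\mu\,(2\,n\cdot\Psi-a).
\end{equation}
Thus $|\pb u|+|\pb\psi|\lesssim|U|+|\Psi|+|a|$ pointwise. The same bound holds for $|\pa u|+|\pa\psi|$, because $|\pa f|\le|\pa_ef|+|\pb f|$. By \eqref{GN}, \eqref{U0} and \eqref{U1},
\[
M\lesssim\|(U,\Psi,a)\|_\infty\lesssim\|a\|_p^\theta\bigl(\|\nabla a\|_p+M\bigr)^{1-\theta}.
\]
Young's inequality gives $M\lesssim\|a\|_{W^{1,p}}$, and \eqref{U0}, \eqref{U1} then bound $U$ and $\Psi$. Finally, \eqref{strain} and \eqref{point} show that $\alpha=\mu\im(\bar e^2s)=2n\cdot\Psi-a$. Since $\|\nabla n\|_p\le2$, the bound for $\alpha$ follows.
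\end{proof}

\subsection{Step III. The $L^1_t\mathrm{Lip}$-estimate}

\begin{proposition}\label{prop:boot}
There is $c_1=c_1(\mu_*,\mu^*)\in(0,1]$ such that, if $\sigma_1\le1$ and $\sigma_0^{\epsilon/2}\sigma_{-1}\le c_1$, then $\sigma_0\le1$ and, for all $T<T^*$,
\[
K(T)\le2,\qquad N(T):=\int_0^T(m+tm^2)\,dt\le1,\qquad
\int_0^Tm\,dt\lesssim T^{(1-\theta)/2}.
\]
\end{proposition}

\begin{proof}
We have $\sigma_0^2\le\|u_0\|_{\dot H^{-1}}\|\nabla u_0\|_2\le\sigma_{-1}$, so $\sigma_0^{2+\epsilon/2}\le c_1$. Hence $\sigma_0\le1$, and
\[
\delta:=\sigma_0^\theta\sigma_{-1}^{1-\theta}+\sigma_0^{1-\theta}
=(\sigma_0^{\epsilon/2}\sigma_{-1})^{1-\theta}+\sigma_0^{1-\theta}
\]
is as small as we wish if $c_1$ is small.

The operators $D_t$ and $\pa_\tau$ commute by \eqref{tau}, so $D_t\pa_\tau\mu=0$. With $U=\pa_eu$, it follows that
\[
D_te=U-(e\cdot U)e,\qquad D_t\pa_e\mu=-(e\cdot U)\pa_e\mu .
\]
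Differentiate the first equation in $x$ and integrate along the flow. This gives
\begin{equation}\label{K}
|K(t_2)-K(t_1)|\lesssim\int_{t_1}^{t_2}\bigl(\|\nabla U\|_p+LK\bigr)\,dt .
\end{equation}
In particular $K$ is continuous. Also $K(0)\le1$.

Suppose that $K\le2$ and $N\le1$ on $[0,T]$. Proposition~\ref{prop:lip} gives $L\lesssim m$, so Proposition~\ref{prop:a} applies with $A\le C$. Put $f_0=(E_1+tE_2)^{1/2}$ and $f_1=(E_2+tE_3)^{1/2}$. By \eqref{GN},
\begin{equation}\label{m}
m\lesssim t^{-\theta/2}(f_0+f_1).
\end{equation}
With norms taken in $L^2(0,T)$, Propositions~\ref{prop:u} and~\ref{prop:a} give
\[
\|f_0\|\lesssim\sigma_0,\qquad\|t^{1/2}f_0\|\lesssim\sigma_{-1},\qquad
\|f_1\|\lesssim1,\qquad\|t^{1/2}f_1\|\lesssim\sigma_0 .
\]
We now use an inequality of Carlson's type \cite{Carlson}: for $f\ge0$,
\[
\int_0^Tt^{-\theta/2}f\,dt+\Bigl(\int_0^Tt^{1-\theta}f^2\,dt\Bigr)^{1/2}
\lesssim\|f\|^\theta\|t^{1/2}f\|^{1-\theta}.
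\]
To prove it, note that for every $\rho>0$ both terms on the left are at most $C\rho^{-\theta/2}\|(\rho+t)^{1/2}f\|$. For the first this is the Cauchy--Schwarz inequality, and for the second it follows from $\rho^\theta t^{1-\theta}\le\rho+t$. Then take $\rho=\|t^{1/2}f\|^2/\|f\|^2$.

Applying this to $f_0$ and $f_1$, we obtain $N(T)\le C(\delta+\delta^2)$. By \eqref{K} and Proposition~\ref{prop:lip}, $K\le1+CN(T)$ on $[0,T]$. If $c_1$ is small, these bounds give $N\le\frac12$ and $K\le\frac32$. By continuity, $K\le2$ and $N\le1$ on all of $[0,T^*)$. The last claim follows from \eqref{m} and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}\label{sec:thm}

\noindent\textbf{Step 1: Approximate solutions.}
Let $\eta_j=j^2\eta(j\,\cdot)$ be a standard nonnegative mollifier. Set $\mu_0^j=\eta_j*\mu_0$ and $u_0^j=\eta_j*u_0$, and leave $\tau_0$ unchanged. This does not increase $\sigma_{-1}$, $\sigma_0$ or $\|\nabla u_0\|_2$. As in \cite{DL},
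\begin{align*}
\bigl(\pa_{e_0}\mu_0^j-\eta_j*\pa_{e_0}\mu_0\bigr)(x)
={}&\int\bigl(e_0(x)-e_0(x-y)\bigr)\cdot\nabla\eta_j(y)\,\mu_0(x-y)\,dy\\
&+\eta_j*(\mu_0\dv e_0)(x).
\end{align*}
The right side has $L^p$-norm at most $C\|\nabla e_0\|_p$, because $\|e_0-e_0(\cdot-y)\|_p\le|y|\|\nabla e_0\|_p$. So the mollified data satisfy $\sigma_1^j\le C_1\sigma_1$, with $C_1=C_1(\mu_*,\mu^*)$. We set $c_0=c_1/C_1$.

The equations, and the spaces in the theorem, are preserved by the scaling
\[
(\mu,u,\pi,\tau)\mapsto(\mu,\lambda u,\lambda^2\pi,\tau)(\lambda^2t,\lambda x),
\]
which multiplies $\sigma_k$ by $\lambda^k$. We may therefore assume $\sigma_1=1/C_1$, unless $\sigma_1=0$, in which case $u_0=0$. In both cases the mollified data satisfy the hypotheses of Proposition~\ref{prop:boot}.

Let $(\mu^j,u^j)$ be the solution given by Lemma~\ref{lem:local}, and let $\tau^j$ solve the corresponding equation \eqref{tau}. Propositions~\ref{prop:lip} and~\ref{prop:boot} bound $\int_0^{T^*}tL^2\,dt$, and $L$ is bounded near $t=0$. Hence $T^*=\infty$.

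\medskip\noindent\textbf{Step 2: Uniform bounds.}
From here on constants may depend on the data, but not on $j$. In this step we omit the index $j$. Propositions~\ref{prop:lip} and~\ref{prop:boot} bound $\int_0^\infty(L+tL^2+\|\nabla\pa_eu\|_p)\,dt$. The equation $D_t\tau=|\tau|\pa_eu$ implies
\[
|D_t\tau|\le L|\tau|,\qquad
|D_t\nabla\tau|\lesssim|\tau||\nabla\pa_eu|+L|\nabla\tau| .
\]
Gronwall's lemma therefore bounds $|\tau|^{\pm1}$ and $\|\nabla\tau\|_p$, while $\|\pa_\tau\mu\|_p$ is conserved. Collecting Propositions~\ref{prop:u}--\ref{prop:boot}, and using $\pa_\tau u=|\tau|\pa_eu$, we have uniform bounds for
\begin{equation}\label{unif}
\begin{aligned}
&u\in L^\infty H^1,\qquad \nabla u,\ \nabla a,\ t^{1/2}\nabla^2a\in L^2L^2,\qquad
t^{1/2}\nabla a\in L^\infty L^2,\\
&|\tau|^{\pm1}\in L^\infty L^\infty,\qquad \nabla\tau,\ \pa_\tau\mu\in L^\infty L^p,\\
&\int_0^\infty(g+tg^2)\,dt,\qquad\text{where }
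g=\|(\nabla u,b)\|_\infty+\|(a,\alpha,\pa_\tau u)\|_{W^{1,p}} .
\end{aligned}
\end{equation}
Moreover, by \eqref{E1} and the last claim of Proposition~\ref{prop:boot},
\begin{equation}\label{E1zero}
E_1(t)\le E_1(0)\exp\bigl(Ct^{(1-\theta)/2}\bigr).
\end{equation}
By \eqref{ab}, the momentum equation reads
\begin{equation}\label{mom}
D_tu=\nabla^\perp a-\nabla\tilde\pi,\qquad
\tilde\pi:=\pi-b=(-\Delta)^{-1}\dv\dv(u\otimes u).
\end{equation}
Here $-\Delta\tilde\pi=\operatorname{tr}((\nabla u)^2)$. Plancherel's theorem, \eqref{GN} and the bound for $u$ in $L^\infty H^1$ give
\begin{equation}\label{pres}
\|\tilde\pi\|_2\le C,\qquad
\|\nabla\tilde\pi\|_2\le\|u\cdot\nabla u\|_2\le CL^{1/2},\qquad
\|\nabla^2\tilde\pi\|_2\le CL .
\end{equation}
In particular $\pa_tu$ is bounded in $L^2L^2$. By \eqref{tau}, $\pa_t\tau$ is bounded in $L^2_{\rm loc}([0,\infty)\times\R^2)$.

\medskip\noindent\textbf{Step 3: Passage to the limit.}
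By the theorems of Rellich and Arzel\`a--Ascoli, along a subsequence $(u^j,\tau^j)\to(u,\tau)$ in $C([0,T];L^2_{\rm loc})$ for every $T$, and $\mu^j\to\mu$ weakly-$*$ in $L^\infty$. The norms in \eqref{unif} are convex, and by Fatou's lemma they are lower semicontinuous on $L^2_{\rm loc}$. They are therefore weakly lower semicontinuous. In particular $\nabla u\in L^1L^\infty$.

The limit $\mu$ solves the transport equation with datum $\mu_0$. By \eqref{char}, $\mu=\mu_0\circ X^{-1}$, which gives the first line of \eqref{class}. It also gives
\[
\|\mu(t)-1\|_2=\|\mu_0-1\|_2=\lim_j\|\mu^j(t)-1\|_2 ,
\]
so $\mu^j-1\to\mu-1$ strongly in $L^2((0,T)\times\R^2)$. After a further extraction, $\mu^j$, $\tau^j$ and $e^j$ converge boundedly almost everywhere.

Each nonlinear term in \eqref{NS}, \eqref{tau}, $\alpha$, $\pa_\tau u$ and $\pa_\tau\mu=\dv(\mu\tau)-\mu\dv\tau$ is now the product of a strongly and a weakly convergent factor. Also $b^j+ia^j=B(\mu^js^j)$ converges weakly to $b+ia$. Hence the limit solves \eqref{NS}, \eqref{tau}, with the pressure given by \eqref{mom}, and it satisfies \eqref{unif} and \eqref{pres}. This proves all of \eqref{class}--\eqref{reg3} except the continuity in time of $\nabla u$ and $a$.

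We have $u\in C_b([0,\infty);L^2)\cap L^\infty H^1$, so $\nabla u$ is weakly continuous in $L^2$. Since $D_t\omega=\Delta a\in L^2_{\rm loc}((0,\infty);L^2)$, \eqref{char} shows that $\omega$, and hence $\nabla u$, is strongly continuous for $t>0$.

Next, $\sqrt{\mu^j}s^j\rightharpoonup\sqrt\mu\,s$ in $L^2L^2$ and $E_1^j(0)\to E_1(0)$. So \eqref{E1zero} holds for the limit at almost every $t$, and by continuity at every $t>0$. As $t\to0$, the function $\sqrt{\mu(t)}\,s(t)$ converges weakly in $L^2$ to its initial value, and \eqref{E1zero} makes this convergence strong. Since $\mu(t)\to\mu_0$ boundedly in measure, $s(t)\to s(0)$ in $L^2$. Thus $s$ and $\mu s$ belong to $C_b([0,\infty);L^2)$. By \eqref{beur} and \eqref{ab}, so do $\nabla u$ and $a$.

\medskip\noindent\textbf{Step 4: Uniqueness.}
Let $(\mu_1,u_1,\nabla\pi_1,\tau_1)$ be the solution just constructed, with stress tensor $\mathsf T_1$. Let $(\mu_2,u_2,\nabla\pi_2,\tau_2)$ be any solution in the class \eqref{class} with the same data. Fix $T<\infty$; constants may now depend on $T$ and on both solutions. Put $\Lambda=\|\nabla u_1\|_\infty+\|\pi_1\|_\infty$. By \eqref{unif}, \eqref{pres}, the embedding $H^2\subset L^\infty$ and \eqref{GN},
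\begin{equation}\label{Lambda}
t\Lambda^2+\|u_2\|_\infty^2\in L^1(0,T).
\end{equation}

Let $X_1,X_2$ be the two flows, and define
\[
\Phi=X_1\circ X_2^{-1},\qquad h=\Phi-\mathrm{id},\qquad
V=u_1\circ\Phi,\qquad w=V-u_2 .
\]
The maps $\Phi(t)$ preserve measure and are uniformly bi-Lipschitz. By \eqref{char},
\[
\mu_1\circ\Phi=\mu_2,\qquad \pa_tV+u_2\cdot\nabla V=(\dv\mathsf T_1)\circ\Phi .
\]
Thus $w\in L^\infty(0,T;H^1)$, $\pa_tw\in L^2(0,T;H^{-1})$ and $w(0)=0$. Since $h\circ X_2=X_1-X_2=\int_0^tw\circ X_2\,dt'$, we have
\begin{equation}\label{h}
\|\nabla h(t)\|_2^2\le Ct\int_0^t\|\nabla w\|_2^2\,dt' .
\end{equation}
The chain rule gives $|\nabla V-(\nabla u_1)\circ\Phi|\le C\Lambda|\nabla h|$, and also $|(\nabla\Phi)^{-1}-\Id|\le C|\nabla h|$. In particular $|\dv w|\le C\Lambda|\nabla h|$.

Let $\varphi\in H^1$ be divergence-free. Changing variables and integrating by parts,
\[
\int(\dv\mathsf T_1)\circ\Phi\cdot\varphi
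=-\int(\mathsf T_1\circ\Phi):\bigl(\nabla\varphi\,(\nabla\Phi)^{-1}\bigr)
=-\int(\mu_2SV+F):\nabla\varphi ,
\]
where $F$ does not depend on $\varphi$ and $|F|\le C\Lambda|\nabla h|$. Subtracting the equation for $u_2$, we obtain
\[
\langle\pa_tw,\varphi\rangle+\int(u_2\cdot\nabla w)\cdot\varphi
+\int(\mu_2Sw+F):\nabla\varphi=0 .
\]
Take $\varphi=z:=\PP w$. Then $\langle\pa_tw,z\rangle=\frac12\frac d{dt}\|z\|_2^2$ and $\int(u_2\cdot\nabla z)\cdot z=0$. The remaining part of $w$ is a gradient, so
\[
\|\nabla(w-z)\|_2=\|\dv w\|_2\le C\Lambda\|\nabla h\|_2 .
\]
Consequently
\[
\frac12\frac d{dt}\|z\|_2^2+\mu_*\|\nabla z\|_2^2
\le C\Lambda\|\nabla h\|_2\bigl(\|\nabla z\|_2+\|u_2\|_\infty\|z\|_2\bigr).
\]
Use Young's inequality, the identity $\|\nabla w\|_2^2=\|\nabla z\|_2^2+\|\dv w\|_2^2$, and \eqref{h}. They show that $y=\|z\|_2^2+\mu_*\int_0^t\|\nabla w\|_2^2\,dt'$ satisfies
\[
y'\le C\bigl(t\Lambda^2+\|u_2\|_\infty^2\bigr)y,\qquad y(0)=0 .
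\]
By \eqref{Lambda}, $y=0$. Hence $w=0$ and $X_1=X_2$, so $u_1=u_2$ and $\mu_1=\mu_2$. The momentum equation gives $\nabla\pi_1=\nabla\pi_2$. Finally, $\tau_1$ and $\tau_2$ solve the same linear differential equation along almost every trajectory, so they coincide.\qed

\appendix

\section{Proof of Lemma \ref{lem:Lp}: the $L^{2+\epsilon}$-estimate}\label{app:Lp}

This is Bojarski's argument for the Beltrami equation \cite{Boj}; compare Meyers \cite{Meyers}. Let $\nu=\frac12(\mu^*+\mu_*)$. Then $R_\mu f-\nu f=\re B((\mu-\nu)B^{-1}f)$, so
\[
\|R_\mu-\nu\|_{L^q\to L^q}\le\frac{\mu^*-\mu_*}2\,\|B\|_{L^q\to L^q}\|B^{-1}\|_{L^q\to L^q}.
\]
Interpolating between $L^2$ and $L^4$ by the Riesz--Thorin theorem, we see that $\limsup_{q\downarrow2}\|B^{\pm1}\|_{L^q\to L^q}\le1$. So there is $\epsilon_0=\epsilon_0(\mu_*,\mu^*)>0$ such that the right side is at most $\nu-\frac12\mu_*$ for $2\le q\le2+\epsilon_0$. The Neumann series then inverts $R_\mu$ on $L^q$, and the inverse has norm at most $2/\mu_*$.\qed

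\section{Proof of Lemma \ref{lem:local}: smooth solutions}\label{app:local}

This is the usual energy method. We use Moser's inequalities \cite[Chapter 2]{Majda}: for $|\beta|\le k$ and a smooth function $\chi$,
\begin{align*}
\|\pa^\beta(fg)-f\pa^\beta g\|_2&\le C_k\bigl(\|\nabla f\|_\infty\|g\|_{H^{k-1}}
+\|\nabla f\|_{H^{k-1}}\|g\|_\infty\bigr),\\
\|\nabla\chi(f)\|_{H^{k-1}}&\le C(k,\chi,\|f\|_\infty)\|\nabla f\|_{H^{k-1}} .
\end{align*}
For $k\ge3$ let $Y_k=\|\mu-1\|_{H^k}^2+\|u\|_{H^k}^2$. Apply $\pa^\beta$ to \eqref{NS}, test with $\pa^\beta(\mu-1,u)$, and sum over $|\beta|\le k$. For a smooth solution this gives
\[
\tfrac12Y_k'+\mu_*\|\nabla u\|_{H^k}^2
\le C_k\bigl(L+\|\nabla\mu\|_\infty\bigr)\bigl(Y_k+Y_k^{1/2}\|\nabla u\|_{H^k}\bigr),
\]
and hence
\begin{equation}\label{Yk}
Y_k'\le C_k\bigl(1+L^2+\|\nabla\mu\|_\infty^2\bigr)Y_k .
\end{equation}

To construct a solution, choose a smooth $\chi:\R\to[\frac12\mu_*,2\mu^*]$ that equals the identity on $[\mu_*,\mu^*]$. Let $J_\ell$ be the Fourier projection onto $\{|\xi|\le\ell\}$. The system
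\[
\pa_t\mu=-J_\ell(u\cdot\nabla\mu),\qquad
\pa_tu=J_\ell\PP\dv\bigl(\chi(\mu)Su-u\otimes u\bigr)
\]
is a locally Lipschitz ordinary differential equation for $(\mu-1,u)$ in $J_\ell L^2$. We solve it with data $J_\ell(\mu_0-1,u_0)$. Its solutions obey \eqref{Yk}, with $C_k$ independent of $\ell$ but now depending on $\|\mu\|_\infty$.

The norm $Y_3$ controls $\|\mu\|_\infty$, $\|\nabla\mu\|_\infty$ and $L$. So every $Y_k$ stays bounded, uniformly in $\ell$, on an interval whose length depends only on an upper bound for $Y_3(0)$. The equations bound the time derivatives as well. By compactness we obtain a solution of \eqref{NS}, with $\chi(\mu)$ as the viscosity, that is $C^1$ in time with values in every $H^k$. The transport equation keeps $\mu$ in $[\mu_*,\mu^*]$, so $\chi(\mu)=\mu$.

By repeating the construction we extend the solution to $[0,T^*)$, where either $T^*=\infty$ or $Y_3$ is unbounded. Suppose that $T^*<\infty$ and $\int_0^{T^*}L^2\,dt<\infty$. Then $\|\nabla\mu\|_\infty\le\|\nabla\mu_0\|_\infty\exp\int_0^{T^*}L\,dt$, and \eqref{Yk} bounds $Y_3$. This is a contradiction.\qed

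\end{document}
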